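# Computing the Density of the Positivity Set from Polynomial Means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelmendi proved that the frequency of positive entries in a rational linear recurrence sequence can be computed to any precision. We give a short and elementary proof. The indicator of positivity is replaced by one explicit polynomial, and the error is bounded by another. The means of both along the normalised sequence are finite sums, given by the multinomial theorem. No basis of multiplicative relations, equidistribution theorem or volume computation is needed. The argument also shows that the density exists, and it gives the known complexity bounds: polynomial space in general, and polynomial time for fixed order.

## 1. Introduction

A **linear recurrence sequence** (LRS) of order $k$ is specified by rationals $u_1,\dots,u_k$ and $a_1,\dots,a_k$, with $a_k\neq0$, through the rule
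$$u_n=a_1u_{n-1}+\cdots+a_ku_{n-k}\qquad(n>k).$$
Questions about the signs of individual entries are notoriously difficult; see [EPSW03] for background. One can ask instead how often the entries are positive. Bell and Gerhold [BG07] showed that the limit
$$\delta=\lim_{L\to\infty}\frac{|\{n\le L: u_n>0\}|}{L}$$
always exists. It is called the **density of the positivity set**. Our subject is the main theorem of [Kel23].

**Theorem 1.1 (Kelmendi).** *There is an algorithm which, given an LRS and a rational $\epsilon>0$, returns a rational $\delta'$ with $|\delta-\delta'|<\epsilon$.*

Kelmendi's proof expresses $\delta$ through volumes. It first computes a basis for the multiplicative relations among the normalised characteristic roots, using a bound of van der Poorten and Loxton [PL77]. With this basis it splits the sequence and rewrites the dependent roots in terms of independent ones. Weyl's equidistribution theorem then turns each density into the volume of a set, once the zero set of the dominant part is shown to be negligible. That volume is estimated on a grid, with an error bound of Koiran [Koi95]. Later work of Karimov [Kar25] and of Aghamov et al. [ABKOP] treats such averages by o-minimality. It also passes through a basis of relations, there obtained from Masser's bound [Mas88], and through Weyl's theorem.

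The proof given here uses none of these tools. After a standard reduction, the sequence has the sign of $w_n+o(1)$, where $w_n=\sum c_i\lambda_i^n$ and $|\lambda_i|=1$. We then make three observations.

1. The mean of any polynomial in $w_n$ can be computed exactly, by expanding it.
2. The indicator of $x>0$ differs from an explicit polynomial $p_K(x)$ by at most $(1-x^2)^K$ on $[-1,1]$.
3. The mean of $(1-w_n^2)^K$ tends to zero as $K$ grows.

The algorithm increases $K$ until the mean in (3) is small, and returns the mean of $p_K(w_n)$. It tests individual equalities $\lambda_1^{r_1}\cdots\lambda_m^{r_m}=1$, but it never needs to know that it has found all the relations.

**Example 1.2.** Let $\lambda=(3+4\mathbf i)/5$, which is not a root of unity, and let
$$u_n=\lambda^n+\lambda^{-n}+\lambda^{2n}+\lambda^{-2n}.$$
The mean of $\lambda^{rn}$ is zero unless $r=0$. So the mean of $u_n^j$ is the number of $j$-tuples from $\{\pm1,\pm2\}$ with sum zero. For $j=1,2,3$ this gives $0,4,6$. The relation between the roots $\lambda$ and $\lambda^2$ shows up in the third mean without our having looked for it.

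A quantitative form of observation (3) yields the complexity bounds of [Kel23]. Write $N$ for the bit length of the LRS, and take $1/\epsilon$ to be an integer.

**Theorem 1.3.** *The number $\delta'$ can be computed in space polynomial in $N$ and $\log(1/\epsilon)$. For fixed $k$, it can be computed in time polynomial in $N$ and $1/\epsilon$.*

Most ingredients are familiar. The reduction to a dominant part is standard, and is used in [BG07, Kel23]. Observation (1) is the classical method of moments; the computability of polynomial means along linear orbits is also proved in [ABKOP]. The polynomial $p_K$ is the Bernstein polynomial of a step function, and observation (2) is the Chernoff bound for a majority vote. For (3) we pass to one variable by a monomial substitution, a device known from the study of Mahler measures [Law83]. Lemma 5.1, needed only for Theorem 1.3, is a version of an inequality of Lawton. What we contribute is the way these pieces combine to prove the theorem. We do not address the exact decision problems of [Kel23], such as whether $\delta=0$.

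Section 2 fixes notation and computes means, and Section 3 makes the reduction. Section 4 proves Theorem 1.1, together with the existence of $\delta$. Section 5 proves Theorem 1.3.

## 2. Sequences and Means

An LRS can be written uniquely as
$$u_n=\sum_\Lambda f_\Lambda(n)\Lambda^n. \tag{2.1}$$
Here $\Lambda$ runs over the distinct roots of $x^k-a_1x^{k-1}-\dots-a_k$, and $f_\Lambda$ is a polynomial of degree less than the multiplicity of $\Lambda$ [EPSW03, Section 1.1.6]. The $k$ coefficients of these polynomials are the unique solution of the linear equations (2.1) for $n=1,\dots,k$. Since $u_n$ is real, uniqueness gives $f_{\overline\Lambda}=\overline{f_\Lambda}$. We use freely that arithmetic operations, absolute values, equality tests and real comparisons are effective for algebraic numbers [Coh93].

The **mean** of a sequence is
$$\mathcal M(x_n)=\lim_{L\to\infty}\frac1L\sum_{n=1}^Lx_n,$$
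when the limit exists. If $|\lambda|=1$, summing a geometric series shows that $\mathcal M(\lambda^n)$ is $1$ for $\lambda=1$ and is $0$ otherwise.

Let $w_n=\sum_{i=1}^mc_i\lambda_i^n$ with all $|\lambda_i|=1$. For $r\in\mathbb Z^m$ write $\lambda^r=\prod\lambda_i^{r_i}$, and call $r$ a **relation** if $\lambda^r=1$. For $r\in\mathbb Z_{\ge0}^m$ write $c^r=\prod c_i^{r_i}$ and $|r|=\sum r_i$. For every polynomial $q(x)=\sum_j q_jx^j$, the multinomial theorem gives
$$\mathcal M\big(q(w_n)\big)=\sum_{\substack{r\in\mathbb Z_{\ge0}^m,\ |r|\le\deg q\\ \lambda^r=1}}q_{|r|}\,\frac{|r|!}{r_1!\cdots r_m!}\,c^r. \tag{2.2}$$
This is a finite sum. When $q$ has rational coefficients and the $c_i,\lambda_i$ are algebraic, it can be computed exactly.

## 3. Non-Degenerate Subsequences

Put $P=(2k^4)!$ and consider the subsequences $\langle u_{nP+\ell}\rangle_{n\ge1}$ for $0\le\ell<P$. If their positivity sets have densities $\delta_\ell$, then $\delta$ exists and is the average of the $\delta_\ell$. So it suffices to treat one subsequence.

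**Lemma 3.1.** *One can decide whether $\langle u_{nP+\ell}\rangle$ is identically zero. If it is not, one can compute nonzero algebraic numbers $c_i,\lambda_i$, for $1\le i\le m$ with $m\le k$, such that:*

1. *$|\lambda_i|=1$, and $\lambda_i/\lambda_j$ is not a root of unity for $i\ne j$;*
2. *$\sum|c_i|=1/2$, and complex conjugation permutes the pairs $(c_i,\lambda_i)$;*
3. *$u_{nP+\ell}$ has the same sign as a real sequence $v_n=w_n+o(1)$, where $w_n=\sum c_i\lambda_i^n$.*

*Proof.* A ratio of two roots in (2.1) has degree at most $k^2$. A root of unity of order $s$ has degree $\varphi(s)\ge\sqrt{s/2}$. So if such a ratio is a root of unity, its order is at most $2k^4$ and divides $P$. Collecting equal $P$-th powers in (2.1), we obtain
$$u_{nP+\ell}=\sum_\Gamma g_\Gamma(n)\Gamma^n,\qquad g_\Gamma(x)=\sum_{\Lambda:\ \Lambda^P=\Gamma}\Lambda^\ell f_\Lambda(xP+\ell).$$
No ratio of two distinct $\Gamma$ is a root of unity, and $g_{\overline\Gamma}=\overline{g_\Gamma}$. The subsequence is zero exactly when all the $g_\Gamma$ are zero.

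Otherwise, discard the terms with $g_\Gamma=0$. Let $\rho$ be the largest remaining $|\Gamma|$, and let $d$ be the largest degree of a $g_\Gamma$ with $|\Gamma|=\rho$. List the $\Gamma$ with $|\Gamma|=\rho$ and $\deg g_\Gamma=d$ as $\Gamma_1,\dots,\Gamma_m$. Let $b_i$ be the leading coefficient of $g_{\Gamma_i}$, and put $S=2\sum|b_i|$. Then
$$\lambda_i=\frac{\Gamma_i}{\rho},\qquad c_i=\frac{b_i}{S},\qquad v_n=\frac{u_{nP+\ell}}{S\,n^d\rho^n}$$
have the required properties. ∎

A zero subsequence has $\delta_\ell=0$. From now on we fix a nonzero one and keep the notation of the lemma. By property 2, $w_n$ is real and $|w_n|\le1/2$.

## 4. Approximating the Density

### 4.1. Two Polynomials

For $K\ge1$, define
$$p_K(x)=4^{-K}\sum_{j=K+1}^{2K}\binom{2K}{j}(1+x)^j(1-x)^{2K-j},\qquad q_K(x)=(1-x^2)^K.$$
Both of the numbers
$$A_K=\mathcal M\big(p_K(w_n)\big),\qquad E_K=\mathcal M\big(q_K(w_n)\big)$$
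are computable by (2.2). The first is our estimate, and the second bounds its error.

**Lemma 4.1.** *The lower and upper densities of $\{n:v_n>0\}$ both lie in $[A_K-E_K,\ A_K+E_K]$.*

*Proof.* We claim that
$$\big|\mathbf 1_{x>0}-p_K(x)\big|\le q_K(x)\qquad(-1\le x\le1). \tag{4.1}$$
Put $t_j=(1+x)^j(1-x)^{2K-j}$. The non-negative terms $4^{-K}\binom{2K}{j}t_j$, for $0\le j\le 2K$, sum to $1$. The left side of (4.1) is the sum of the terms with $j>K$ if $x\le0$, and of those with $j\le K$ if $x>0$. In either case, each of these terms has $t_j\le t_K=q_K(x)$. Since $\sum_j\binom{2K}{j}=4^K$, the claim follows.

For large $n$ we have $|v_n|\le1$, so (4.1) applies to $x=v_n$. Moreover $p_K(v_n)-p_K(w_n)\to0$, and likewise for $q_K$. Averaging over $n$ proves the lemma. ∎

### 4.2. The Error Tends to Zero

We must show that $w_n$ is rarely close to zero. To do so, we rotate its coefficients in a way that leaves the means (2.2) unchanged. The rotation is used only in the analysis and is never computed.

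**Lemma 4.2.** *There are pairwise distinct integers $e_1,\dots,e_m$ such that $e\cdot r=0$ for every relation $r$.*

*Proof.* Let $V\subseteq\mathbb Q^m$ be the span of the relations. The relations form a group, so every vector of $V$ has a positive multiple that is a relation. As $\lambda_i/\lambda_j$ is not a root of unity for $i\neq j$, the difference of the $i$-th and $j$-th unit vectors is not in $V$. Hence $V^\perp$ lies in none of the hyperplanes $x_i=x_j$. A rational vector space is not a finite union of proper subspaces, so some vector of $V^\perp$ has distinct coordinates. Clear its denominators. ∎

For $\theta\in[0,1]$, define
$$w_n(\theta)=\sum_{i=1}^m c_i\exp(2\pi\mathbf i\,e_i\theta)\,\lambda_i^n.$$
If $\lambda_j=\overline{\lambda_i}$, then $\lambda_i\lambda_j=1$, and so $e_j=-e_i$. Thus $w_n(\theta)$ is again real, with $|w_n(\theta)|\le1/2$. Let $\mu$ denote Lebesgue measure on $[0,1]$.

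**Lemma 4.3.** *Let $0<\tau<1$, and suppose that $\mu\{\theta:|w_n(\theta)|<\tau\}\le\sigma$ for every $n$. Then $E_K\le\sigma+(1-\tau^2)^K$.*

*Proof.* Replacing $w_n$ by $w_n(\theta)$ multiplies the $r$-th term of (2.2) by $\exp(2\pi\mathbf i\,(e\cdot r)\theta)$, which equals $1$. Therefore $\mathcal M\big(q_K(w_n(\theta))\big)=E_K$ for every $\theta$. Integrating over $\theta$, by bounded convergence,
$$E_K=\mathcal M\left(\int_0^1q_K\big(w_n(\theta)\big)\,d\theta\right).$$
Each integrand is at most $1$ everywhere, and at most $(1-\tau^2)^K$ outside a set of measure at most $\sigma$. ∎

**Lemma 4.4.** *$E_K\to0$ as $K\to\infty$.*

*Proof.* Say $e_1$ is the largest of the $e_i$, and put $D=e_1-\min_ie_i$. Up to a power of $z=\exp(2\pi\mathbf i\theta)$, the function $w_n(\theta)$ is a polynomial in $z$ of degree $D$. Its leading coefficient is $c_1\lambda_1^n$, because the $e_i$ are distinct. Factoring it gives
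$$|w_n(\theta)|=|c_1|\prod_{j=1}^D|z-z_j|,$$
where only the roots $z_j$ depend on $n$.

Let $0<s<1$. The set of $\theta$ with $|z-z_j|<s$ has measure at most $s$, since any two of its points are within $s/2$ of each other modulo $1$. So Lemma 4.3 applies with $\tau=|c_1|s^D$ and $\sigma=Ds$. It gives $\limsup_K E_K\le Ds$. Since $s$ is arbitrary and $E_K\ge0$, we are done. ∎

*Proof of Theorem 1.1.* By Lemmas 4.1 and 4.4, the lower and upper densities coincide. So $\delta_\ell$ exists, and $|\delta_\ell-A_K|\le E_K$ for all $K$.

Compute $E_1,E_2,\dots$ by (2.2) until $E_K<\epsilon/2$, which happens by Lemma 4.4. A rational within $\epsilon/2$ of $A_K$ then differs from $\delta_\ell$ by less than $\epsilon$. Return the average of these rationals over $0\le\ell<P$, taking $0$ for the zero subsequences. ∎

## 5. Complexity

For Theorem 1.3 we need a value of $K$ that depends only on $k$ and $\epsilon$. We obtain it by replacing the factorisation in Lemma 4.4 with an estimate that does not involve $D$. The estimate, and its proof by differentiation, go back to Lawton [Law83]; see also [Dob17] and [DH19, Appendix A].

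**Lemma 5.1.** *Let $h(\theta)=\sum_{i=1}^mb_i\exp(2\pi\mathbf i\,e_i\theta)$, where the $e_i$ are distinct integers and $\max|b_i|\ge\beta>0$. For every $t>0$,*
$$\mu\{\theta:|h(\theta)|<\beta t^{m-1}\}\le3(m-1)t.$$

*Proof.* For $m=1$ the set is empty. Let $m\ge2$, choose $j$ with $|b_j|\ge\beta$, and put $D=\max e_i-\min e_i$. One of the two extreme $e_i$ is at distance at least $D/2$ from $e_j$. Subtracting it from all the $e_i$ does not change $|h|$, so we may assume it is $0$.

Now $g=h'/(2\pi D)$ has $m-1$ terms, and one of its coefficients has modulus at least $\beta/2$. Put $y=\beta t^{m-2}/2$. By induction, $\mu\{|g|<y\}\le3(m-2)t$. It remains to show that
$$X=\{\theta:|g(\theta)|\ge y,\ |h(\theta)|<2ty\}$$
has measure at most $3t$.

Let $\phi$ be $\operatorname{Re}h$ or $\operatorname{Im}h$. It is a real trigonometric polynomial of degree at most $D$, so $\mathbb R/\mathbb Z$ splits into at most $2D$ arcs on which $\phi$ is monotone. On each arc, the integral of $|\phi'|$ over the part where $|\phi|<2ty$ is at most $4ty$. Hence
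$$2\pi Dy\,\mu(X)\le\int_X|h'|\le2\cdot2D\cdot4ty,$$
and $\mu(X)\le8t/\pi<3t$. ∎

**Corollary 5.2.** *If $T=8k/\epsilon$ and $K=T^{2k+1}$, then $E_K\le\epsilon/2$.*

*Proof.* We have $\max|c_i|\ge1/(2k)\ge1/T$. Apply Lemma 5.1 to $w_n(\theta)$ with $\beta=t=1/T$. Lemma 4.3, with $\tau=T^{-k}$ and $\sigma=3k/T$, then gives
$$E_K\le 3k/T+\exp(-T)\le4k/T=\epsilon/2.\qquad∎$$

It remains to evaluate $A_K$ efficiently. We use three standard facts.

- **(a)** The multiplicities of the complex roots of a rational polynomial, and rational rectangles isolating them, can be found in polynomial time, by square-free factorisation and root isolation [YS11].
- **(b)** Existential sentences over the reals are decidable in polynomial space [Can88]. With a bounded number of variables, and degrees written in unary, they are decidable in polynomial time [Ren92].
- **(c)** The sum and the product of a list of binary integers, and the integer quotient of two integers, are computable in logarithmic space [HAB02].

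*Proof of Theorem 1.3.* Take $T$ and $K$ as in Corollary 5.2. Both $\log P$ and $\log K$ are polynomial in $k$ and $\log(1/\epsilon)$. For fixed $k$, the number $P$ is constant and $K$ is polynomial in $1/\epsilon$. We treat the residues $\ell$ one at a time.

*Tests.* By (a) and (2.1), the roots $\Lambda$ and the coefficients of the $f_\Lambda$ are defined by a formula of polynomial size. The numbers computed in Lemma 3.1, and each $\lambda^r$ with $|r|\le2K$, arise from these by polynomially many arithmetic operations and absolute values, using repeated squaring. Introduce two real variables for each intermediate value. Every comparison involving these numbers then becomes an existential sentence of polynomial size.

For fixed $k$, write $\lambda^r$ as a single monomial instead. The number of variables is then bounded, and the degrees are polynomial in $1/\epsilon$. So by (b), within the claimed bounds, we can make the case distinctions of Lemma 3.1, test whether $\lambda^r=1$, and find binary digits of the $c_i$ by bisection.

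*Rounding.* Let $B=\lceil\log_2(KT)\rceil$. Truncate the real and imaginary parts of each $c_i$ towards zero after $B$ binary digits. The resulting sequence $\tilde w_n=\sum\tilde c_i\lambda_i^n$ is real, lies in $[-1/2,1/2]$, and is within $2k\,2^{-B}$ of $w_n$.

The value $p_K(x)$ is the probability of more than $K$ heads in $2K$ independent tosses, each giving heads with probability $(1+x)/2$. Coupling the tosses shows that $|p_K(x)-p_K(x')|\le K|x-x'|$ on $[-1,1]$. So $\tilde A=\mathcal M\big(p_K(\tilde w_n)\big)$ is within $2k/T=\epsilon/4$ of $A_K$.

*Summation.* Formula (2.2) expresses $\tilde A$ as a sum of at most $(2K+1)^k$ explicit Gaussian rationals. For fixed $k$ we evaluate it directly, in polynomial time.

In general, expand $p_K$ and the powers of the $\tilde c_i$ by the binomial theorem, take real parts, and use the common denominator $4^K2^{2KB}$. This writes $\lfloor8\tilde A/\epsilon\rfloor$ as an expression of bounded depth and exponential size, built from integers by the operations in (c). Any symbol of this expression can be produced in polynomial space, using the tests above. By (c), the expression can be evaluated in space logarithmic in its size. Recomputing its symbols on demand, we stay within polynomial space.

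The number $(\epsilon/8)\lfloor8\tilde A/\epsilon\rfloor$ differs from $\delta_\ell$ by at most $\epsilon/2+\epsilon/4+\epsilon/8<\epsilon$. We return the average of these numbers over $\ell$, which needs only a counter and a running total of polynomial length. ∎

## References

[ABKOP] R. Aghamov, C. Baier, T. Karimov, J. Ouaknine, and J. Piribauer. Linear dynamical systems with weight functions. arXiv:2405.06512.

[BG07] J. P. Bell and S. Gerhold. On the positivity set of a linear recurrence sequence. *Israel J. Math.* 157:333–345, 2007.

[Can88] J. Canny. Some algebraic and geometric computations in PSPACE. *STOC*, 1988.

[Coh93] H. Cohen. *A Course in Computational Algebraic Number Theory*. Springer, 1993.

[DH19] V. Dimitrov and P. Habegger. Galois orbits of torsion points near atoral sets. arXiv:1909.06051.

[Dob17] E. Dobrowolski. A note on Lawton's theorem. *Canad. Math. Bull.* 60, 2017.

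[EPSW03] G. Everest, A. van der Poorten, I. Shparlinski, and T. Ward. *Recurrence Sequences*. AMS, 2003.

[HAB02] W. Hesse, E. Allender, and D. A. M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. *J. Comput. System Sci.* 65:695–716, 2002.

[Kar25] T. Karimov. Verification of linear dynamical systems via o-minimality of the real numbers. *ICALP*, 2025. arXiv:2410.13053.

[Kel23] E. Kelmendi. Computing the density of the positivity set for linear recurrence sequences. *Log. Methods Comput. Sci.* 19(4):16, 2023. arXiv:2109.14432.

[Koi95] P. Koiran. Approximating the volume of definable sets. *FOCS*, 1995.

[Law83] W. M. Lawton. A problem of Boyd concerning geometric means of polynomials. *J. Number Theory* 16:356–362, 1983.

[Mas88] D. W. Masser. Linear relations on algebraic groups. In *New Advances in Transcendence Theory*, 248–262. Cambridge University Press, 1988.

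[PL77] A. J. van der Poorten and J. H. Loxton. Multiplicative relations in number fields. *Bull. Austral. Math. Soc.* 16:83–98, 1977.

[Ren92] J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, Part I. *J. Symbolic Comput.* 13:255–299, 1992.

[YS11] C. K. Yap and M. Sagraloff. A simple but exact and efficient algorithm for complex root isolation. *ISSAC*, 2011.
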